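# Two-sided estimates of Gel'fand and linear widths for Sobolev embeddings in euclidean measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be any Borel probability measure on the $m$-dimensional unit cube, $1\le p,q\le\infty$ and $\alpha>m/p$. We bound the Kolmogorov, Gel'fand and linear widths of the embedding of $W^{\alpha,p}$ into $L^q_\nu$ by explicit sequences and prove a converse inequality. There is no logarithmic loss, and the constants do not depend on $\nu$. For the Gel'fand and linear widths with $2<p'<q$ the answer is the norm of a dyadic square function. We deduce the exact upper and lower approximation orders for every measure. It turns out that the formula of Kesseböhmer and Wiegmann for the upper order needs a second term. Under a Frostman condition, we extend the corrected formula to $\alpha\le m/p$.

## 1. Introduction and statement of main results

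We study how fast the widths of the unit ball of $W^{\alpha,p}$ in $L^q_\nu$ decay. For general measures, the upper bounds of Birman and Solomjak [BS67] were refined by Kesseböhmer and Niemann [KN22] with the help of the $L^q$-spectrum. Kesseböhmer and Wiegmann [KW23] then stated formulae for all three upper approximation orders when $\alpha>m/p$, together with bounds for the lower orders. Lower partition entropies are studied in [KN26], which announces applications to widths in a companion paper that we have not seen. For weighted classes see Vasil'eva [Vas13].

For Lebesgue measure, the exponents are known to change at small smoothness [Kas81, Vyb08], and logarithms appear at the transition. These were determined by Malykhin [Mal25] for $W^{1,1}$ on an interval and by Guo [Guo26] for approximation numbers of Besov embeddings on domains. The small smoothness regime is missing from [KW23], although for Gel'fand and linear widths it meets the range $\alpha>m/p$. Our main contribution is to describe this regime, including the transition, for arbitrary measures and up to constants.

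We use the discretisation method of Maĭorov [Mai75], as [KW23] does. In the new regime, however, many generations of cubes have to be treated at once. For the upper bound we factor through a Hilbert space and use Gaussian approximation on groups of scales, as in [Guo26]. For the lower bound we develop a weighted multiscale form of Gluskin's averaging argument [Glu81].

### 1.1. Sobolev spaces, widths and approximation order

Let $\mathcal Q=(0,1]^m$ and $\alpha\in\mathbb N$. Let $W=W^{\alpha,p}(\mathcal Q)$ be the real Sobolev space with norm $\|f\|_W=\|f\|_{L^p}+\|\nabla_\alpha f\|_{L^p}$, and let $\nu$ be a Borel probability measure on $\mathcal Q$. Unless stated otherwise we assume
$$1\le p,q\le\infty\quad\text{and}\quad\hat\varrho:=\alpha-m/p>0.\tag{♠}$$
Continuous representatives then define the embedding $\iota:W\to L^q_\nu$. As in [KW23], put
$$d_n^K=\inf_{\dim E\le n}\ \sup_{\|f\|_W\le1}\operatorname{dist}_{L^q_\nu}(f,E),\qquad d_n^L=\inf_{\operatorname{rank}B\le n}\ \sup_{\|f\|_W\le1}\|f-Bf\|_{L^q_\nu},$$
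$$d_n^G=\inf_{\xi_1,\dots,\xi_n}\sup\{\|f\|_{L^q_\nu}:\|f\|_W\le1,\ \xi_1(f)=\dots=\xi_n(f)=0\}.$$
The operators $B$ and the functionals $\xi_i$ must be bounded on $L^q_\nu$, so they cannot use values of $f$ outside $\operatorname{supp}\nu$. For $\star\in\{K,G,L\}$, the upper and lower limits of $\log d_n^\star/\log n$ are the approximation orders $\overline{\mathbf{ord}}_\star$ and $\underline{\mathbf{ord}}_\star$.

### 1.2. Dyadic weights and the $L^q$-spectrum

Let $\mathcal D_j$ consist of the half-open dyadic cubes $Q\subset\mathcal Q$ with side length $\ell(Q)=2^{-j}$ and $\nu(Q)>0$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. We define the weight of a cube and the $L^q$-spectrum by
$$w(Q)=\nu(Q)^{1/q}\ell(Q)^{\hat\varrho},\qquad\beta_\nu(t)=\limsup_{j\to\infty}\frac1j\log_2\sum_{Q\in\mathcal D_j}\nu(Q)^t.$$
Enumerate $\mathcal D=\{Q_1,Q_2,\dots\}$ so that $\sigma_i:=w(Q_i)$ is non-increasing. Every cube then precedes its descendants. Put
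$$\overline S=\liminf_{n\to\infty}\frac{-\log\sigma_n}{\log n},\qquad\underline S=\limsup_{n\to\infty}\frac{-\log\sigma_n}{\log n}.$$
The number $1/\overline S$ is the exponent of convergence of $\sum_Qw(Q)^t$. The exponential growth rate of $\sum_{Q\in\mathcal D_j}w(Q)^t$ is $\beta_\nu(t/q)-t\hat\varrho$, which decreases strictly in $t$. Hence
$$1/\overline S=\inf\{t>0:\beta_\nu(t/q)\le t\hat\varrho\},\tag{1.1}$$
so $\overline S$ is the quantity $\overline S_\varrho$ of [KW23]. The number $1/\underline S$ is the lower partition entropy of $w$ [KN26, Theorem 3.4].

We need the following exponents.

| Case | $\gamma_K$ | $\gamma_G$ |
|---|---|---|
| (I) $q\le p$ | $1/p-1/q$ | $1/p-1/q$ |
| (II) $p\le q\le2$ | $0$ | $1/p-1/q$ |
| (III) $2\le p\le q$ | $1/p-1/q$ | $0$ |
| (IV) $p\le2\le q$ | $1/2-1/q$ | $1/p-1/2$ |

Further, let $\gamma_L=\min\{\gamma_K,\gamma_G\}$, $r_K=q$, $r_G=p'$ and $r_L=\min\{q,p'\}$, where $1/p+1/p'=1$. We call the case
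$$\star\in\{G,L\}\quad\text{and}\quad2<p'<q$$
*exceptional* and all other cases *regular*.

### 1.3. A dyadic square function

In the exceptional case, for finite $\mathcal F\subset\mathcal D$ and $v:\mathcal F\to(0,\infty)$, let
$$\Sigma_v=\Big(\sum_{Q\in\mathcal F}v(Q)^2\ell(Q)^{2\alpha-2m}\mathbf 1_Q\Big)^{1/2}.$$
Call $v$ *admissible* if $\sum_{Q\in\mathcal F}v(Q)^{-2}\mathbf 1_Q\le1$. With norms taken for Lebesgue measure, define
$$\Gamma(\mathcal F)=\begin{cases}\|\Sigma_v\|_{L^{p'}}\ \text{ with }v(Q)=\nu(Q)^{1/q},&q<\infty,\\ \inf\{\|\Sigma_v\|_{L^{p'}}:v\text{ admissible}\},&q=\infty.\end{cases}$$
Finally, put $\mathcal F_n=\{Q_i:n\le i\le2n^{p'/2}\}$ and
$$\Phi_n^\star=\begin{cases}n^{-\gamma_\star}\sigma_n&\text{in the regular cases},\\ n^{-1/2}\,\Gamma(\mathcal F_n)&\text{in the exceptional case}.\end{cases}$$

### 1.4. Main results

**Theorem 1.1 (Two-sided estimate).** *Assume (♠). There is $C\in\mathbb N$, and for each $a>0$ there is $C_a>0$, such that for all $\nu$, $n\in\mathbb N$ and $\star\in\{K,G,L\}$,*
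$$C^{-1}d^\star_{Cn}\ \le\ \Phi^\star_n\ \le\ C_a\max_{1\le k\le n}(k/n)^a\,d^\star_{k-1}.\tag{1.2}$$
*The constants depend only on $m,\alpha,p,q$ and, for $C_a$, on $a$. If $\inf_n\sigma_{2n}/\sigma_n>0$, then $d_n^\star\asymp\Phi_n^\star$.*

The maximum in (1.2) cannot be omitted: for finitely supported $\nu$ the widths eventually vanish, whereas $\Phi_n^\star>0$.

In the next theorem, (♠) may be replaced by
$$\hat\varrho\le0,\qquad q<\infty,\qquad\sup_{Q\in\mathcal D}\frac{\nu(Q)}{\ell(Q)^{d}}<\infty\ \text{ for some }d>-q\hat\varrho,\qquad\overline S>\frac1q-\frac1p.\tag{♣}$$
The Frostman condition in (♣) ensures that $(\sigma_n)$ is defined and that (1.1) holds. The map $\iota$ is then defined by continuous extension from smooth functions.

**Theorem 1.2 (Upper approximation order).** *Under (♠) or (♣), the embedding is compact and*
$$\overline{\mathbf{ord}}_\star=\begin{cases}\max\{-\overline S-\gamma_\star,\ -r_\star\overline S/2\},&\text{if }\gamma_\star>0\text{ and }r_\star<\infty,\\ -\overline S-\gamma_\star,&\text{otherwise}.\end{cases}$$

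**Remark 1.3.**

1. The value given in [KW23, Theorem 1.1 and Remark 1.2 (4)] is $-\overline S-\gamma_\star$. Under (♠) it is incorrect precisely in the exceptional case with $\overline S<1/p'$. For instance, take $m=3$, $\alpha=2$, $p=5/3$, $q=\infty$ and normalised Lebesgue measure on a subcube. Then $\overline S=1/15$, and the Gel'fand and linear orders are $-1/12$, not $-1/6$.
2. All our results hold for $W_0^{\alpha,p}$ if $\operatorname{supp}\nu$ lies in the open cube, with constants depending also on its distance to the boundary. Indeed, our test functions are smooth and may be multiplied by a fixed cut-off function.
3. The lower bounds do not use that $B$ and $\xi_i$ are defined on $L_\nu^q$ rather than on $W$. The results therefore hold also for the Gel'fand and approximation numbers of $\iota$.
4. For $\alpha\le m/p$ we determine only the upper orders, and the boundary cases of (♣) are not treated.

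**Theorem 1.4 (Lower approximation order).** *Assume (♠). In the regular cases, $\underline{\mathbf{ord}}_\star=-\underline S-\gamma_\star$. In the exceptional case,*
$$\underline{\mathbf{ord}}_\star=-\frac12+\liminf_{n\to\infty}\ \max_{n\le M\le2n^{p'/2}}\frac{\log(M^{1/p'}\sigma_M)}{\log n}.$$

### Ahlfors–David regular measures

**Corollary 1.5.** *Assume (♠) and $2<p'<q$. Let $\nu$ be $d$-Ahlfors–David regular, $0<d\le m$, and put $S=1/q+\hat\varrho/d$. Then $\sigma_n\asymp n^{-S}$ and, for $n\ge2$,*
$$d_n^G\asymp d_n^L\asymp\begin{cases}n^{-S+1/2-1/p},&S>1/p',\\ n^{-1/2}(\log n)^\lambda,&S=1/p',\\ n^{-p'S/2},&S<1/p'.\end{cases}$$
*For $q<\infty$ we have $\lambda=1/p'$ if $d<m$ and $\lambda=1/2$ if $d=m$. For $q=\infty$ both values increase by $1/2$.*

For $m=\alpha=d=1$ and $q=\infty$ this gives $n^{-1/2}\log n$, the rate in the dual problem solved in [Mal25]. The next statement shows that no formula in terms of the order of $(\sigma_n)$ can replace the square function.

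**Corollary 1.6.** *Assume (♠), $2<p'<q<\infty$ and $q(m-\alpha)>m$. There are two measures with $\sigma_n\asymp n^{-1/p'}$ whose Gel'fand and linear widths have the orders $n^{-1/2}(\log n)^{1/p'}$ and $n^{-1/2}(\log n)^{1/2}$, respectively.*

### 1.5. Outline

Section 2 collects the quoted results and basic facts about $w$ and $\Gamma$. The two inequalities in (1.2) are proved in Sections 3 and 4; the main steps are Lemma 3.3 and Proposition 4.5. Section 5 derives the remaining statements under (♠), and Section 6 treats (♣).

## 2. Preliminaries

Constants implied by $\ll$ and $\asymp$ depend only on $m,\alpha,p,q$ and auxiliary exponents. In Sections 5 and 6 they may also depend on $\nu$. We often omit the index $\star$. We write $3Q$ for the open cube concentric with $Q$ of side $3\ell(Q)$, and $\kappa$ for the dimension of the space $\mathcal P$ of polynomials of degree less than $\alpha$.

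Let $d_k^\star[M]$ be the width of the unit ball of $\ell_p^M$ in $\ell_q^M$. It vanishes for $k\ge M$ and is at most $1$ for $p\le q$. Put $\tau=-\gamma$ if $\gamma\le0$, and $\tau=2\gamma/(r_\star-2)$ if $\gamma>0$. The classical finite-dimensional estimates give the following.

**Lemma 2.1** ([Kas77, Glu84, GG84]; see [LGM96, Chapters 13, 14] and [Vyb08]). *For $k,M\in\mathbb N$ and $\varepsilon>0$:*

1. *$d^\star_{k-1}[M]\ll k^{-\gamma}(M/k)^{\tau+\varepsilon}$;*
2. *$d^\star_{k-1}[M]\gg k^{-\gamma}$ if $M\ge2k-1$;*
3. *$d_k^\star[M]\gg1$ if $\gamma>0$, $r_\star<\infty$ and $M\ge2k^{r_\star/2}$.*

If $\gamma>0$, then $\gamma\le1/2-1/r_\star$ and so $\tau\le1/r_\star$. It follows that
$$\tau\le1/q\quad\text{in all regular cases}.\tag{2.1}$$

For an operator $V$ on $\ell_2^N$, put $\mathfrak g(V)=\mathbb E\|Vg\|$, where $g$ is a standard Gaussian vector.

**Lemma 2.2.** *Let $U:X\to\ell_2^N$ and $V:\ell_2^N\to Y$ be bounded, and let $n\in\mathbb N$.*

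1. *There is a subspace $E\subset\ell_2^N$ of codimension at most $n$ such that $\|Ux\|\ll n^{-1/2}\mathfrak g(U^*)\|x\|$ whenever $Ux\in E$.*
2. *There is a matrix $B$ of rank at most $n$ with*
$$\|V(I-B)U\|\ll n^{-1/2}\big(\|V\|\mathfrak g(U^*)+\|U\|\mathfrak g(V)\big)+n^{-1}\mathfrak g(U^*)\mathfrak g(V).$$

*Proof.* Part (1) is the theorem of Pajor and Tomczak-Jaegermann [PT86]. Part (2) is in [Guo26], and we recall the argument. Let $G,G'$ be independent standard Gaussian $n\times N$ matrices. Jensen's inequality and the rotation $(G\pm G')/\sqrt2$ give
$$\mathbb E\|V(G^TG-nI)U\|\le2\,\mathbb E\|VG^TG'U\|.$$
Apply Chevet's inequality $\mathbb E\|A_1GA_2\|\ll\|A_1\|\mathfrak g(A_2^*)+\mathfrak g(A_1)\|A_2\|$ [Che78] first to $G^T$ and then to $G'$. This bounds the right side by a multiple of $\sqrt n\|V\|\mathfrak g(U^*)+\mathfrak g(V)(\mathfrak g(U^*)+\sqrt n\|U\|)$. Take a suitable realisation of $B=G^TG/n$. ∎

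**Lemma 2.3.**

1. ([BS67]) *If $1\le\tilde p\le\infty$ and $\alpha>m/\tilde p$, then for $f\in W^{\alpha,\tilde p}(Q)$,*
$$\inf_{P\in\mathcal P}\|f-P\|_{\mathcal C(\overline Q)}\ll\ell(Q)^{\alpha-m/\tilde p}\|\nabla_\alpha f\|_{L^{\tilde p}(Q)}.$$
2. (Atoms in $F^\alpha_{p,2}$; [FJ90], [Tri06, §1.5]) *Let $1<p<\infty$. If the smooth functions $a_Q$ are supported in $3Q$ and $|D^ka_Q|\ll\ell(Q)^{-|k|}$ for $|k|\le\alpha+1$, then for finite sums*
$$\Big\|\sum c_Qa_Q\Big\|_W\ll\Big\|\Big(\sum c_Q^2\ell(Q)^{-2\alpha}\mathbf 1_Q\Big)^{1/2}\Big\|_{L^p}.$$

If $Q'\subset Q$ lies $k$ generations below $Q$, then $w(Q')\le2^{-k\hat\varrho}w(Q)$. A *layer of height $t$* is a family of cubes with weights in $(t/2,t]$. Thus every point lies in at most $1+1/\hat\varrho$ cubes of a layer.

**Lemma 2.4.** *With $\theta=1/q+\hat\varrho/m$, we have $M\ll n(\sigma_n/\sigma_M)^{1/\theta}$ for all $M\ge n$.*

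*Proof.* The family $\{Q_i:i\ge n\}$ has at most $2^mn$ maximal cubes, each of weight at most $\sigma_n$. Put $x=\sigma_n/\sigma_M$. At depth $k$ below one maximal cube, at most $\min\{2^{km},(2^{-k\hat\varrho}x)^q\}$ cubes have weight at least $\sigma_M$. For $q=\infty$ the bound is $2^{km}$ if $2^{k\hat\varrho}\le x$, and zero otherwise. In both cases the sum over $k$ is $\ll x^{1/\theta}$. ∎

The rest of this section concerns the exceptional case. There we always write $r=p'$ and $M_n=\lfloor2n^{r/2}\rfloor$, so that $\gamma=1/2-1/r$.

**Lemma 2.5.** *The set function $\Gamma$ is monotone and subadditive, and*
$$\Big(\sum_{Q\in\mathcal F}w(Q)^r\Big)^{1/r}\le\Gamma(\mathcal F)\ll(\#\mathcal F)^{1/r}\max_{\mathcal F}w.$$

*Proof.* Monotonicity is clear, as is subadditivity for $q<\infty$. Let $q=\infty$, and let $v_1,v_2$ be admissible on disjoint families. For positive $t_1,t_2$ with $t_1+t_2=1$, the function equal to $v_i/\sqrt{t_i}$ on the $i$-th family is admissible on the union. Its square function has squared norm at most $\sum_i\|\Sigma_{v_i}\|_r^2/t_i$. Optimising in $t_i$ gives subadditivity.

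The $L^r$-norm of $\nu(Q)^{1/q}\ell(Q)^{\alpha-m}\mathbf 1_Q$ is $w(Q)$. This gives the left inequality, because $r>2$ and admissible functions are at least $1$. For a layer, the right inequality follows from bounded overlap; for $q=\infty$ a constant $v$ is admissible. In general, split $\mathcal F$ into layers of heights $2^{-j}\max_{\mathcal F}w$ and sum. ∎

We linearise the square function by duality, using weights of Coifman–Rochberg type [CR80]. Let $s=(r/2)'$, so that $1/p=1/2+1/(2s)$. Fix $u\in(1,s)$ so close to $s$ that
$$\delta:=\alpha-m/\tilde p>0,\qquad\text{where }1/\tilde p:=1/2+1/(2u).$$
Let $\mathcal H$ be the set of $h\ge0$ in the unit ball of $L^s(\mathcal Q)$, extended by zero. For $h\in\mathcal H$ put
$$b_h(Q)=\ell(Q)^{2\alpha-m}\sup_{R\supset Q}\Big(\frac1{|R|}\int_Rh^u\,dx\Big)^{1/u},$$
where $R$ runs over all axis-parallel cubes. Let $H^u$ be the uncentred maximal function of $h^u$. Since $u<s$, the maximal theorem gives $\|H\|_{L^s}\ll1$.

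**Lemma 2.6.**

1. *We have $\ell(Q)^{2\alpha-2m}\int_Qh\le b_h(Q)\le\ell(Q)^{2\alpha-m}\inf_QH$. Consequently*
$$\|\Sigma_v\|_r^2\asymp\sup_{h\in\mathcal H}\sum_{Q\in\mathcal F}v(Q)^2b_h(Q).$$
2. *Let $3R\cap Q\ne\emptyset$ and $x=\ell(R)/\ell(Q)$. Then $b_h(R)\ll x^{2\delta}b_h(Q)$ if $x\le1$, and $b_h(R)\ll x^{2\alpha-m}b_h(Q)$ if $x\ge1$.*

*Proof.* The two inequalities in (1) follow from Hölder's inequality and the definition of $H$. They place the sum between $\int\Sigma_v^2h$ and $\int\Sigma_v^2H$, and duality gives the equivalence. For (2), dilating any cube that contains $R$ by the factor $5\max\{1,1/x\}$ gives a cube that contains $Q$. Now use $2\delta=2\alpha-m-m/u$. ∎

## 3. Local projections and upper bounds

Lebesgue moments of $f$ are in general not determined by its class in $L_\nu^q$. We therefore use projections built from $\nu$.

**Lemma 3.1.** *For $f\in W$ we have $f=\Pi_{\mathcal Q}f+\sum_{Q\in\mathcal D}\Delta_Qf$, with absolute convergence $\nu$-almost everywhere. Here $\Pi_{\mathcal Q}$ is bounded on $L_\nu^q$ and has rank at most $\kappa$, and*
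$$\Delta_Qf=\sum_{i\le2^m\kappa}\lambda_{Q,i}(f)\,g_{Q,i},\qquad|g_{Q,i}|\le\mathbf 1_Q.$$
*The functionals $\lambda_{Q,i}$ are bounded on $L_\nu^q$ and satisfy*
$$|\lambda_{Q,i}(f)|\ll\inf_{P\in\mathcal P}\|f-P\|_{\mathcal C(\overline Q)}.\tag{3.1}$$

*Proof.* Choose an Auerbach basis $(e_i,e_i^*)$ of the space $\mathbf 1_Q\mathcal P\subset L^\infty_\nu$. The bounded functions $\varphi$ on $Q$ with $\|\varphi\|_{L^1_\nu}\le1$ induce a convex, symmetric, norming subset of the dual unit ball. Since the dimension is finite, this subset contains the open unit ball. Hence $e_i^*$ is represented by a bounded $\varphi_i$ with $\|\varphi_i\|_{L^1_\nu}\le2$. The projection $\Pi_Qf=\sum_i(\int_Qf\varphi_i\,d\nu)e_i$ satisfies
$$\|\mathbf 1_Qf-\Pi_Qf\|_{L_\nu^\infty}\le(1+2\kappa)\inf_{P\in\mathcal P}\|f-P\|_{\mathcal C(\overline Q)}.$$
Summing over the children $Q'\in\mathcal D$ of $Q$, set
$$\Delta_Qf=\sum_{Q'}\Pi_{Q'}(f-\Pi_Qf)=\sum_{Q'}\Pi_{Q'}f-\Pi_Qf.\tag{3.2}$$
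The first expression gives (3.1), and the second shows that the series telescopes. By Lemma 2.3 (1), both the $j$-th generation and the remainder after it are uniformly $\ll2^{-j\hat\varrho}\|f\|_W$. ∎

For finite $\mathcal F$ put $T_{\mathcal F}=\sum_{Q\in\mathcal F}\Delta_Q$. Each $v:\mathcal F\to(0,\infty)$ gives a factorisation $T_{\mathcal F}=VU$ with
$$Uf=\big(v(Q)\lambda_{Q,i}(f)\big)_{Q,i},\qquad Vc=\sum_{Q,i}c_{Q,i}\,v(Q)^{-1}g_{Q,i}.\tag{3.3}$$
Norms of $U$ are taken on $W$. As $U$ is also bounded on $L_\nu^q$, all functionals and operators constructed from it are allowed in the definition of the widths.

For a layer of height $t$, take $v(Q)=\nu(Q)^{1/q}$. Bounded overlap, (3.1) and Lemma 2.3 (1) give
$$\|U:W\to\ell_p\|\ll t,\qquad\|V:\ell_q\to L_\nu^q\|\ll1.\tag{3.4}$$

**Proposition 3.2.** *In the regular cases, $d^\star_{Cn}\ll n^{-\gamma}\sigma_n$.*

*Proof.* We keep $\Pi_{\mathcal Q}+\sum_{i<n}\Delta_{Q_i}$, which has rank $O(n)$, and split the other cubes into layers of heights $2^{-j}\sigma_n$, $j\ge0$. By Lemma 2.4, the $j$-th layer has $O(n2^{j/\theta})$ cubes. By (2.1) we can fix $\tau'\in(\tau,\theta)$; note that $\gamma+\tau'>0$. Put $k_j=\lceil n2^{-\varepsilon j}\rceil$, so that $\sum_j(k_j-1)\ll n$. Spend $k_j-1$ dimensions on the $j$-th layer. Then (3.4) and Lemma 2.1 (1) give
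$$d^\star_{Cn}\ll\sum_j2^{-j}\sigma_n\,k_j^{-\gamma-\tau'}(n2^{j/\theta})^{\tau'}\le n^{-\gamma}\sigma_n\sum_j2^{-j(1-\tau'/\theta-\varepsilon(\gamma+\tau'))}.$$
The series converges for small $\varepsilon$. ∎

**Lemma 3.3 (Hilbert space factorisation).** *In the exceptional case, one can choose $v$ in (3.3) so that, with the euclidean norm on the coordinates,*
$$\|V\|\ll1,\qquad\mathfrak g(U^*)\ll\Gamma(\mathcal F).$$
*If $q<\infty$, then in addition $\|U\|\ll\max_{\mathcal F}w$ and $\mathfrak g(V)\ll(\#\mathcal F)^{1/q}$.*

*Proof.* By (3.1), Lemma 2.3 (1) and the Hahn–Banach theorem, $\lambda_{Q,i}(f)=\int G_{Q,i}\cdot\nabla_\alpha f\,dx$, where $G_{Q,i}$ vanishes off $Q$ and $\|G_{Q,i}\|_{\tilde p'}\ll\ell(Q)^\delta$. Since $\tilde p'=2u'$, Hölder's inequality gives $\int|G_{Q,i}|^2h\ll b_h(Q)$. Computing Gaussian moments in $L^r$, we obtain for any $v$
$$\mathfrak g(U^*)^2\ll\Big\|\sum_{Q,i}v(Q)^2|G_{Q,i}|^2\Big\|_{r/2}\ll\sup_{h\in\mathcal H}\sum_Qv(Q)^2b_h(Q).\tag{3.5}$$
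For $q=\infty$, take an admissible $v$ with $\|\Sigma_v\|_r\le2\Gamma(\mathcal F)$. The two claims follow from the Cauchy–Schwarz inequality and Lemma 2.6 (1).

Let $q<\infty$. As is usual for Hardy inequalities, we group cubes by mass: $Q$ has *class* $j$ if $2^{-j-1}<\nu(Q)\le2^{-j}$. Let $Q^\sharp$ be the largest cube of $\mathcal F$ that contains $Q$ and has the same class. Let $k(Q)$ be the difference of their generations, and let $\mathcal R=\{Q^\sharp:Q\in\mathcal F\}$. Members of $\mathcal R$ of one class are disjoint. For $R\in\mathcal R$, the cubes with $Q^\sharp=R$ are nested, because each carries more than half of $\nu(R)$. Choose
$$v(Q)=(1+k(Q))\,\nu(Q)^{1/q}.$$
Along each of these chains, $w$ and $b_h$ decay geometrically, the latter by Lemma 2.6 (2). Hence the sum in (3.5) is $\ll\sum_{R\in\mathcal R}\nu(R)^{2/q}b_h(R)\ll\Gamma(\mathcal F)^2$. In the same way,
$$\|Uf\|^2\ll\sum_{R\in\mathcal R}w(R)^2\|\nabla_\alpha f\|^2_{L^p(R)}\ll(\max_{\mathcal F}w)^2\|f\|_W^2.$$
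In the last step we split $\mathcal R$ into layers and used $p<2$. A point lies in at most one $R\in\mathcal R$ of each class, so
$$\mathfrak g(V)^q\ll\int\Big(\sum_{R\in\mathcal R}\nu(R)^{-2/q}\mathbf 1_R\Big)^{q/2}d\nu\ll\int\sum_{R\in\mathcal R}\frac{\mathbf 1_R}{\nu(R)}\,d\nu\le\#\mathcal F.$$

It remains to bound $\|V\|$. Let $c_R$ be the euclidean norm of the coordinates $c_{Q,i}$ with $Q^\sharp=R$. With sums over the $R\in\mathcal R$ of class $j$, put $F_j=\sum c_R\nu(R)^{-1/q}\mathbf 1_R$ and $x_j=(\sum c_R^2)^{1/2}$. Since $\sum_k(1+k)^{-2}<\infty$, we have $|Vc|\ll\sum_jF_j$. Disjointness gives
$$\|F_j\|_{L^t_\nu}\ll2^{j(1/q-1/t)}x_j\qquad(2\le t\le\infty).$$
Let $\varepsilon=\min\{1/q,1/2-1/q\}>0$. Hölder's inequality with $1/t=1/q\mp\varepsilon$ yields $\|F_iF_j\|_{L_\nu^{q/2}}\ll2^{-\varepsilon(j-i)}x_ix_j$ for $i\le j$. Therefore
$$\|Vc\|_{L^q_\nu}^2\ll\sum_{i\le j}2^{-\varepsilon(j-i)}x_ix_j\ll\|c\|^2.\qquad∎$$

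*Proof of the first inequality in (1.2).* By Proposition 3.2, only the exceptional case remains. Since $\#\mathcal F_n\ge n^{r/2}$, Lemma 2.5 gives $\sigma_{M_n}\le\Phi_n$. As $p<q$, summing (3.4) over layers shows that $\sum_{i>M_n}\Delta_{Q_i}$ has norm $\ll\Phi_n$. We keep $\Pi_{\mathcal Q}+\sum_{i<2n}\Delta_{Q_i}$ and are left with the indices $2n\le i\le M_n$.

Let $q=\infty$. Lemmas 3.3 and 2.2 (1) give $d^G_{Cn}\ll\Phi_n$. Moreover $d_k^L\le d_k^G$ in this case. Indeed, given $\xi_1,\dots,\xi_k$, the restriction of $\iota$ to their common kernel in $W$ has an extension $T:W\to L_\nu^\infty$ of the same norm, because $L^\infty_\nu$ is $1$-injective. The operator $\iota-T$ vanishes on that kernel, so it has the form $\sum_i\xi_i(\cdot)g_i$.

Let $q<\infty$. Following [Guo26], divide the remaining indices into groups $[N_j,N_{j+1})$ with $N_0=2n$ and $N_{j+1}=\lceil N_j^{q/r}\rceil$. The number of groups is bounded, since $N_j>M_n$ once $(q/r)^j\ge r/2$. For the group starting at $N$, Lemma 3.3 gives $\mathfrak g(V)\ll N^{1/r}\ll\sqrt n$. As $N\ge2n$, Lemma 2.5 also gives
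$$\|U\|\,\mathfrak g(V)\ll\sigma_NN^{1/r}\ll\Gamma(\mathcal F_n).$$
By Lemma 2.2 (2), each group is approximated with rank $n$ and error $\ll n^{-1/2}\Gamma(\mathcal F_n)$. Hence $d_{Cn}^G\le d_{Cn}^L\ll\Phi_n$. ∎

## 4. Branching cubes and lower bounds

Fix a smooth function $0\le\psi\le1$ that equals $1$ on $\mathcal Q$ and has compact support in $3\mathcal Q$. Its rescaled copy $\psi_Q$ for a cube $Q$ satisfies $\|\psi_Q\|_W\ll\ell(Q)^{-\hat\varrho}$. Let $N(t)$ count the cubes of weight at least $t$, and let $P(t)$ be the largest number of such cubes with pairwise disjoint triples $3Q$.

**Lemma 4.1.** *If $P(t)\ge1$, then $d_k^\star\gg t\,d_k^\star[P(t)]$ for all $k\ge0$.*

*Proof.* For such a family of cubes, $c\mapsto\sum c_Q\ell(Q)^{\hat\varrho}w(Q)^{-1}\psi_Q$ has norm $\ll1/t$ from $\ell_p$ to $W$. The map $f\mapsto(\nu(Q)^{1/q-1}\int_Qf\,d\nu)_Q$ is a contraction from $L_\nu^q$ to $\ell_q$. Their composition is the identity. ∎

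**Lemma 4.2.** *For each $g\in\mathbb N$ there is $C_g$ with $N(t)\le C_gP(t)+5^mN(2^{g\hat\varrho}t)$ for all $t>0$.*

*Proof.* Among the cubes of weight at least $t$, call $Q$ *crowded* if $3Q$ meets $3Q'$ for another such cube with $\ell(Q')\le2^{-g}\ell(Q)$. The ancestor $R$ of $Q'$ with $\ell(R)=\ell(Q)$ then has weight at least $2^{g\hat\varrho}t$, and $3R$ meets $3Q$. Each $R$ arises from at most $5^m$ cubes $Q$. So at most $5^mN(2^{g\hat\varrho}t)$ cubes are crowded.

If the triples of two uncrowded cubes meet, their generations differ by less than $g$. The intersection graph of these triples thus has degree bounded in terms of $g$ and $m$. A greedy choice selects a fixed proportion of them that are pairwise disjoint. ∎

Fix $a>0$ and write $D_n=\max_{1\le k\le n}(k/n)^ad_{k-1}^\star$.

**Proposition 4.3.** *In all cases, $n^{-\gamma}\sigma_n\ll D_n$.*

*Proof.* Put $t_0=n^\gamma D_n$. If $P(t)\ge1$, let $k=\min\{n,\lceil P(t)/2\rceil\}$. Lemmas 4.1 and 2.1 (2) give $tk^{-\gamma}\ll d^\star_{k-1}\le(n/k)^aD_n$. Since $\gamma\ge-1$, it follows that $t\ll(n/k)^{a+1}t_0$. When $t/t_0$ exceeds a suitable constant, this forces $k<n$, and so
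$$P(t)\ll n(t_0/t)^{1/(a+1)}.$$
Choose $g$ with $5^m2^{-g\hat\varrho/(a+1)}\le1/2$ and iterate Lemma 4.2. The iteration stops because $N(t)=0$ for $t>1$, and it gives the same bound for $N(t)$. Hence $N(Ct_0)<n$ for a large constant $C$, that is, $\sigma_n<Ct_0$. ∎

We turn to the exceptional case. Let $h\in\mathcal H$, and let $\mu$ be a probability measure, with $\mu=\nu$ if $q<\infty$. Define
$$\omega(Q)=b_h(Q)\mu(Q)^{2/q},\ \ e=2\quad(q<\infty),\qquad\omega(Q)=\sqrt{b_h(Q)\mu(Q)},\ \ e=1\quad(q=\infty),$$
and $\omega(\mathcal E)=\sum_{Q\in\mathcal E}\omega(Q)$.

**Lemma 4.4 (Duality).** *We have $\omega(\mathcal E)\ll\Gamma(\mathcal E)^e$ for all finite $\mathcal E$. For every finite $\mathcal F\neq\emptyset$, one can choose $h\ne0$ and $\mu\ge\nu/2$, absolutely continuous with respect to $\nu$, such that $\Gamma(\mathcal F)^e\ll\omega(\mathcal F)$.*

*Proof.* For $q<\infty$ this is Lemma 2.6 (1). Let $q=\infty$. Admissible functions satisfy $\sum v(Q)^{-2}\mu(Q)\le1$, so the first claim follows from the Cauchy–Schwarz inequality and Lemma 2.6 (1).

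Let $\mathcal D_j$ be the last generation that meets $\mathcal F$, and let $\mathcal M$ be the convex hull of the measures $\nu|_R/\nu(R)$, $R\in\mathcal D_j$. Put $c_h(Q)=\ell(Q)^{2\alpha-2m}\int_Qh$. By weak compactness,
$$F=\sum_{Q\in\mathcal F}\sqrt{c_h(Q)\mu(Q)}$$
attains its maximum over $h\in\frac12(1+\mathcal H)$ and $\mu\in\frac12(\nu+\mathcal M)$. All factors are positive on this set. Differentiate at the maximum towards $(1+h')/2$ and towards $(\nu+\mu')/2$. For all $h'\in\mathcal H$ and $\mu'\in\mathcal M$ we get
$$\sum_{Q\in\mathcal F}\sqrt{\frac{\mu(Q)}{c_h(Q)}}\,c_{h'}(Q)\le2F,\qquad\sum_{Q\in\mathcal F}\sqrt{\frac{c_h(Q)}{\mu(Q)}}\,\mu'(Q)\le2F.$$
Define $v$ by $v^2=2F\sqrt{\mu/c_h}$. Every cube of $\mathcal F$ contains a member of $\mathcal D_j$, so the second inequality shows that $v$ is admissible. The first gives $\|\Sigma_v\|_r^2\le4F^2$. Thus $\Gamma(\mathcal F)\le2F\le2\omega(\mathcal F)$. ∎

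**Proposition 4.5 (Multiscale lower bound).** *In the exceptional case,*
$$\Gamma(\mathcal F_n)\ll\sqrt n\,d_n^G+n^{1/r}\sigma_n.$$

*Proof.* Fix $\lambda>d_n^G$ and a subspace $Z\subset W$ of codimension at most $n$ on which $\|f\|_{L_\nu^q}\le\lambda\|f\|_W$. Let $\Theta$ be a large constant, to be chosen last, and put
$$\mathcal F=\{Q\in\mathcal F_n:w(Q)>\Theta\lambda\}.$$
By Lemma 2.5, $\Gamma(\mathcal F_n\setminus\mathcal F)\ll\Theta\lambda\sqrt n$. We may thus assume $\mathcal F\neq\emptyset$. Choose $h,\mu$ for $\mathcal F$ by Lemma 4.4, and write $b=b_h$. It suffices to prove
$$\omega(\mathcal F)\ll(\lambda\sqrt n)^e+(n^{1/r}\sigma_n)^e.\tag{4.1}$$
By Lemmas 4.4 and 2.5,
$$\omega(\mathcal E)\ll(n^{1/r}\sigma_n)^e\quad\text{for every }\mathcal E\subset\mathcal F\text{ with }\#\mathcal E\ll n.\tag{4.2}$$

*Step 1: Branching cubes.* Let $g\in\mathbb N$ and $\eta>0$, and let $\operatorname{ch}(Q)$ be the set of descendants of $Q$ in $\mathcal D$ that lie $g$ generations below it. Call $Q$ *branching* if $\operatorname{ch}(Q)$ contains cubes $Q^0,\dots,Q^\kappa$ with disjoint triples and $\mu(Q^i)\ge\eta\mu(Q)$. One generation splits into $3^m$ families with disjoint triples. So if $Q$ is not branching, at most $3^m\kappa$ members of $\operatorname{ch}(Q)$ have $\mu$-measure at least $\eta\mu(Q)$. Lemma 2.6 (2) then gives
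$$\omega(\operatorname{ch}(Q))\le C2^{-g\delta}(3^m\kappa+2^{gm}\eta^z)\,\omega(Q).$$
Here $z=2/q$ for $q<\infty$ and $z=1/2$ for $q=\infty$, and $C$ does not depend on $g$ or $\eta$. Fix first $g$ and then $\eta$ so that the right side is at most $\omega(Q)/2$. For branching cubes we still have $\omega(\operatorname{ch}(Q))\ll\omega(Q)$.

An ancestor of a cube of $\mathcal F$ belongs either to $\mathcal F$ or to $\{Q_1,\dots,Q_{n-1}\}$. So all but $O(n)$ cubes of $\mathcal F$ lie in $\operatorname{ch}(Q)$ for some $Q\in\mathcal F$. Sum over $Q$, use (4.2), and absorb the term $\omega(\mathcal F)/2$. After passing to a residue class we obtain
$$\omega(\mathcal F)\ll(n^{1/r}\sigma_n)^e+\omega(\mathcal G),\tag{4.3}$$
where $\mathcal G\subset\mathcal F$ consists of branching cubes whose generations are congruent modulo $g$.

*Step 2: Test functions.* For $Q\in\mathcal G$, choose $c_0,\dots,c_\kappa$ with $\max|c_i|=1$ such that
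$$\phi_Q(f)=\int fk_Q\,d\mu,\qquad k_Q=\sum_{i=0}^\kappa c_i\frac{\mathbf 1_{Q^i}}{\mu(Q^i)},$$
vanishes on $\mathcal P$. This is possible because $\dim\mathcal P=\kappa$. We may assume $c_0=1$. Then $a_Q:=\psi_{Q^0}$ satisfies $\phi_Q(a_Q)=1$, and $|k_Q|\ll\mathbf 1_Q/\mu(Q)$. The functions $k_Q$ are orthogonal in $L^2_\mu$, because each has mean zero and is constant on every smaller cube of $\mathcal G$.

Define $J:\ell_2(\mathcal G)\to W$ on the unit vectors by $J\mathbf e_Q=b(Q)^{1/2}a_Q$. Lemmas 2.3 (2) and 2.6 (1) and Hölder's inequality give
$$\|Jc\|_W\ll\Big\|H^{1/2}\Big(\sum_Qc_Q^2\frac{\mathbf 1_Q}{|Q|}\Big)^{1/2}\Big\|_{L^p}\le\|H\|_{L^s}^{1/2}\|c\|\ll\|c\|.\tag{4.4}$$
We also claim that
$$\|\phi_Q\circ J\|^2=\sum_{R\in\mathcal G}b(R)\,\phi_Q(a_R)^2\ll b(Q).\tag{4.5}$$
Only cubes with $3R\cap Q\ne\emptyset$ contribute. Consider one generation and put $x=\ell(R)/\ell(Q)$.

- If $x\le1$, then $\sum_R|\phi_Q(a_R)|\le3^m\int|k_Q|\,d\mu\ll1$. By Lemma 2.6 (2), this generation contributes $\ll x^{2\delta}b(Q)$.
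- If $x>1$, there are at most $3^m$ such cubes, and $|\phi_Q(a_R)|\ll x^{-\alpha}$ by Taylor's formula. This generation contributes $\ll x^{-m}b(Q)$.

Summing over the generations proves (4.5).

*Step 3: Projection into $Z$.* Let $A$ be the orthogonal projection of $\ell_2(\mathcal G)$ onto $(J^{-1}Z)^\perp$, and put $y_Q=\|A\mathbf e_Q\|$. Then $\sum y_Q^2=\operatorname{rank}A\le n$. The function $f_Q=J(\mathbf e_Q-A\mathbf e_Q)$ lies in $Z$, and (4.5) gives $\phi_Q(f_Q)\ge b(Q)^{1/2}(1-Cy_Q)$. After removing $O(n)$ cubes from $\mathcal G$, we are left with a family $\mathcal G'$ on which
$$\phi_Q(f_Q)\ge b(Q)^{1/2}/2.\tag{4.6}$$
By (4.2) and (4.3), it remains to show that $\omega(\mathcal G')\ll(\lambda\sqrt n)^e$.

*Step 4: The case $q<\infty$.* Here $|\phi_Q(f)|\ll\nu(Q)^{-1/q}\|f\|_{L_\nu^q}$. For $Q\in\mathcal G'$, (4.6) and (4.4) give
$$b(Q)^{1/2}\nu(Q)^{1/q}\ll\lambda\|f_Q\|_W\ll\lambda\,b(Q)^{1/2}\ell(Q)^{-\hat\varrho}+\lambda y_Q.$$
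The first term on the right equals $\lambda/w(Q)<1/\Theta$ times the left side, so it is absorbed for large $\Theta$. Thus $\omega(Q)\ll\lambda^2y_Q^2$, and summation gives $\omega(\mathcal G')\ll\lambda^2n$.

*Step 5: The case $q=\infty$.* For $x\in\mathcal Q$, consider
$$F_x=\sum_{Q\in\mathcal G'}\mu(Q)^{1/2}k_Q(x)f_Q\in Z.$$
This function is continuous, so $|F_x(x)|\le\lambda\|F_x\|_W$ for $x\in\operatorname{supp}\nu$, and hence for $\mu$-almost all $x$. By (4.6),
$$\tfrac12\omega(\mathcal G')\le\sum_{Q\in\mathcal G'}\mu(Q)^{1/2}\phi_Q(f_Q)=\int F_x(x)\,d\mu(x)\le\lambda\int\|F_x\|_W\,d\mu(x).$$
Since now $w(Q)=\ell(Q)^{\hat\varrho}$, (4.4) gives
$$\|F_x\|_W\ll\sum_{Q\in\mathcal G'}\frac{\omega(Q)}{w(Q)}|k_Q(x)|+\Big\|\sum_{Q\in\mathcal G'}\mu(Q)^{1/2}k_Q(x)A\mathbf e_Q\Big\|.$$
The first term has integral $\ll\omega(\mathcal G')/(\Theta\lambda)$. By orthogonality, the square of the second has integral $\sum\mu(Q)\|k_Q\|^2_{L_\mu^2}y_Q^2\ll n$. Thus
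$$\omega(\mathcal G')\ll\omega(\mathcal G')/\Theta+\lambda\sqrt n.$$
For large $\Theta$ this proves (4.1). ∎

*Proof of the second inequality in (1.2).* In the regular cases this is Proposition 4.3. In the exceptional case, Proposition 4.5 gives $\Phi_n\ll d_n^G+n^{-\gamma}\sigma_n$. The first term is at most $d_{n-1}^\star\le D_n$, and Proposition 4.3 bounds the second. ∎

## 5. Approximation orders and examples

*Proof of the last statement of Theorem 1.1.* Assume $\sigma_{2n}\gg\sigma_n$. Then $\Phi_{n'}\asymp\Phi_n$ for $n\le n'\le2n$. This is clear in the regular cases. In the exceptional case, Lemma 2.5 shows that
$$\Gamma(\mathcal F_n\triangle\mathcal F_{n'})\ll n^{1/r}\sigma_n+n^{1/2}\sigma_{M_n}\ll\min\{\Gamma(\mathcal F_n),\Gamma(\mathcal F_{n'})\},$$
and subadditivity applies. Together with (1.2) we get $d_{k-1}\ll\Phi_k\ll(n/k)^{a-1}\Phi_n$ for some $a>1$ and all $k\le n$. Use (1.2) with this $a$. For small $\varepsilon$, the indices $k\le\varepsilon n$ contribute at most $\Phi_n/2$ to its right side. Hence $\Phi_n\ll d_{\lfloor\varepsilon n\rfloor}$, and $d_n\asymp\Phi_n$ follows. ∎

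*Proof of Theorem 1.4 and of Theorem 1.2 under (♠).* We first show that $(d_n)$ and $(\Phi_n)$ have the same upper and lower orders. The first inequality in (1.2) gives one direction for both. Conversely, let $x\ge0$. If $d_k\ll k^{-x}$ for all $k\ge1$, then (1.2) with $a>x$ gives $\Phi_n\ll n^{-x}$. If $d_k\ll k^{-x}$ along a subsequence, take $n=\lceil k^{1+x/a}\rceil$. Then
$$\Phi_n\ll\max\{(k/n)^ad_0,\,d_k\}\ll k^{-x}.$$
So the lower order of $(\Phi_n)$ is at most $-x/(1+x/a)$, and we let $a\to\infty$.

This settles the regular cases. Indeed, the second term in Theorem 1.2 exceeds the first exactly when $\overline S<\tau$, whereas $\overline S\ge\theta>\tau$ by Lemma 2.4 and (2.1).

In the exceptional case, Lemma 2.5 gives
$$\max_{2n\le M\le M_n}M^{1/r}\sigma_M\ll\Gamma(\mathcal F_n)\ll\sum_{j\ge0:\,2^jn\le M_n}(2^jn)^{1/r}\sigma_{2^jn}.\tag{5.1}$$
Put $\Psi_n=n^{-1/2}\max_{n\le M\le M_n}M^{1/r}\sigma_M$. Then $\Phi_n\ll\Psi_n\log(2n)$. Since $M_n\ll M_{\lfloor n/2\rfloor}$, we also have $\Psi_n\ll\Phi_{\lfloor n/2\rfloor}$ for $n\ge2$. So $(\Psi_n)$ has the same orders as $(\Phi_n)$, which proves Theorem 1.4.

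If $\sigma_M\ll M^{-x}$, then $\Psi_n\ll\max\{n^{-x-\gamma},n^{-rx/2}\}$. If $\sigma_M\ge M^{-x}$ for infinitely many $M$, then the choices $n=M$ and $n=\lceil M^{2/r}\rceil$ give $\Psi_n\gg n^{-x-\gamma}$ and $\Psi_n\gg n^{-rx/2}$, respectively. Letting $x\to\overline S$ proves Theorem 1.2 under (♠). ∎

*Proof of Corollary 1.5.* We have $\#\mathcal D_j\ll2^{jd}$ and $\nu(Q)\ll2^{-jd}$ on $\mathcal D_j$. For small $c>0$, the *heavy* cubes, those with $\nu(Q)\ge c2^{-jd}$, carry at least half the mass. There are $\asymp2^{jd}$ of them, with weights $\asymp2^{-jdS}$. Hence $\sigma_n\asymp n^{-S}$ and $d_n\asymp\Phi_n$. For $S\ne1/r$, the claim follows from (5.1).

Let $S=1/r$ and $T=\log n$, with $n$ large. The family $\mathcal F_n$ lies in the first $O(T)$ generations and contains all heavy cubes of $\gg T$ generations. On $\mathcal D_j$ we have $\nu(Q)^{1/q}\ell(Q)^{\alpha-m}\ll2^{j(m-d)/r}$, with $\asymp$ for heavy cubes.

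Suppose $q<\infty$. If $d=m$, then $\Sigma_v\ll T^{1/2}$. If $d<m$, geometric growth gives
$$\Sigma_v^r\ll\sum_{j\ll T}2^{j(m-d)}\sum_{Q\in\mathcal D_j}\mathbf 1_Q,$$
and the right side has integral $\ll T$. For $q=\infty$, a constant $v\asymp T^{1/2}$ is admissible and gives the additional factor $T^{1/2}$.

For the lower bound, put $t=2$ if $d=m$ and $t=r$ otherwise. Put $\tilde v=1$ if $q<\infty$ and $\tilde v=v$ otherwise. With sums over the heavy cubes of $\mathcal F_n$,
$$\|\Sigma_v\|_r^t\ge\|\Sigma_v\|_t^t\gg\sum\tilde v(Q)^t\nu(Q),\qquad\sum\nu(Q)\gg T.$$
This settles $q<\infty$. For admissible $v$ we have $\sum v(Q)^{-2}\nu(Q)\le1$, so Jensen's inequality gives $\sum v(Q)^t\nu(Q)\gg T^{1+t/2}$. ∎

*Proof of Corollary 1.6.* The hypothesis says that $d=\hat\varrho/(1/r-1/q)$ is less than $m$. By Corollary 1.5, any $d$-regular measure serves as the first example.

For the second, place the mass $c\,2^{-jq(m-\alpha)}$ at the centre of every dyadic cube of generation $j\ge0$, with $c$ a normalising constant. A cube of generation $k$ contains at most one centre of an earlier generation. For each $j<k$, exactly $2^{jm}$ of these cubes contain a centre of generation $j$, and their weights are $\asymp2^{-jm/r-(k-j)\hat\varrho}$. The other cubes have weights $\asymp2^{-km/r}$. They cover at least half of $\mathcal Q$, because $m/2<\alpha<m$ forces $m\ge3$. Thus $\sigma_n\asymp n^{-1/r}$.

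On the latter cubes $\nu(Q)^{1/q}\ell(Q)^{\alpha-m}\asymp1$, and $\mathcal F_n$ contains all of them for $\gg\log n$ generations. Hence $\Gamma(\mathcal F_n)^2\ge\|\Sigma_v\|_2^2\gg\log n$. Conversely, $\Gamma^2$ is subadditive for $q<\infty$, and $\Gamma\ll1$ on each block $\{Q_i:M\le i<2M\}$. So $\Gamma(\mathcal F_n)^2\ll\log n$, and Theorem 1.1 applies. ∎

## 6. The case $\alpha\le m/p$

*Proof of Theorem 1.2 under (♣).* We have $w(Q)\ll\ell(Q)^\zeta$ for some $\zeta>0$. Since also $\sum_{Q\in\mathcal D_j}w(Q)^q\ge1$, it follows that $0<\overline S\le1/q$.

*Upper bound.* Put $1/y=\max\{1/q-1/p,0\}$, fix $x\in(1/y,\overline S)$, and let $\eta=1-1/(xy)>0$. As $\sum w(Q)^{1/x}<\infty$, every family $\mathcal E$ satisfies
$$\|w|_{\mathcal E}\|_{\ell_y}\ll(\sup_{\mathcal E}w)^\eta.\tag{6.1}$$
For smooth $f$, let $\mathbb P_Qf$ be its orthogonal projection onto $\mathcal P$ in $L^2(Q,dx)$. For a child $Q'$ of $Q$, Poincaré's inequality and the equivalence of norms on $\mathcal P$ give
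$$\|\mathbb P_{Q'}f-\mathbb P_Qf\|_{\mathcal C(\overline{Q'})}\ll\ell(Q)^{\hat\varrho}\|\nabla_\alpha f\|_{L^p(Q)}.$$
Telescoping, with Hölder's inequality in each generation, yields
$$\|\mathbf 1_Q(f-\mathbb P_Qf)\|_{L_\nu^q}\ll E(Q)\|\nabla_\alpha f\|_{L^p(Q)},\qquad E(Q):=\sum_{k}\big\|(w(R))_{R\in\mathcal D_k,\,R\subset Q}\big\|_{\ell_y}.$$
Now let $\Pi_Q$ be a projection of $L^q(\nu|_Q)$ onto $\mathbf 1_Q\mathcal P$ of norm at most $\kappa$, and define $\Delta_Q$ by (3.2). The same bound holds for $\mathbf 1_Qf-\Pi_Qf$ and for $\Delta_Qf$. By (6.1) and Minkowski's inequality, $\|E|_{\mathcal D_i}\|_{\ell_y}\ll2^{-i\zeta\eta}$. So $\iota$ extends to $W$ and is the norm limit of $\sum_{Q\in\mathcal D_i}\Pi_Q$. In particular, it is compact.

Let $w^*(Q)=\max_{R\subset Q}w(R)$. For $j\ge1$, let $\mathcal E_{j,i}$ consist of the $Q\in\mathcal D_i$ with $2^{-j}<w^*(Q)/\sigma_1\le2^{1-j}$. This family is empty unless $i\ll j$, and it has $O(2^{j/x})$ members. By (6.1),
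$$\|E|_{\mathcal E_{j,i}}\|_{\ell_y}\ll\sum_k\min\{2^{-j},2^{-k\zeta}\}^\eta\ll j2^{-j\eta}.$$
Hence $\iota=\Pi_{\mathcal Q}+\sum_{j,i}T_{j,i}$, where $T_{j,i}=\sum_{Q\in\mathcal E_{j,i}}\Delta_Q$ has rank $\ll2^{j/x}$ and norm $\ll j2^{-j\eta}$. Truncating in $j$ gives $\overline{\mathbf{ord}}_\star\le-x\eta=-x+1/y$. As $x\uparrow\overline S$, this is the required bound if $\gamma\le0$.

If $\gamma>0$, then $p<q$ and $\eta=1$. Using Auerbach bases in the ranges of the $\Delta_Q$, each $T_{j,i}$ factors through the identity $\ell_p^M\to\ell_q^M$, with $M\asymp2^{j/x}$ and product of norms $\ll j2^{-j}$. Spend $k-1$ dimensions on each $T_{j,i}$ with $j\le C\log k$, where $C$ is so large that the remaining terms are negligible. This uses $O(k\log^2k)$ dimensions. By Lemma 2.1 (1), the error is, up to a power of $\log k$, at most
$$\sup_{M\ge k}M^{-x}\min\{1,k^{-\gamma}(M/k)^{\tau+\varepsilon}\}=\max\{k^{-x-\gamma},\,k^{-x(1+\gamma/(\tau+\varepsilon))}\}.$$
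Let $\varepsilon\downarrow0$ and $x\uparrow\overline S$, and note that $1+\gamma/(\tau+\varepsilon)\to r_\star/2$.

*Lower bound.* The proof of Lemma 4.1 does not depend on the sign of $\hat\varrho$. The cubes of weight at least $t$ lie in $O(\log(1/t))$ generations, so $P(t)\gg N(t)/\log(1/t)$ for small $t$. For $x>\overline S$ there are therefore arbitrarily small $t$ with $P(t)\ge t^{-1/x}$. Lemma 2.1 (2) with $k\asymp P(t)$ gives $\overline{\mathbf{ord}}_\star\ge-x-\gamma$. If $\gamma>0$ and $r_\star<\infty$, then Lemma 2.1 (3) with $k\asymp P(t)^{2/r_\star}$ gives $\overline{\mathbf{ord}}_\star\ge-r_\star x/2$. Let $x\downarrow\overline S$. ∎
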